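\documentclass[12pt,reqno]{article}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{titlesec}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\titleformat{\section}{\bfseries\centering\MakeUppercase}{\thesection}{0.5em}{}
\newcommand{\withstop}[1]{#1.}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{\withstop}
\newcommand{\lead}[1]{\medskip\underline{\smash{\emph{#1}}}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{\textbf{\textsc{Replicating Schedules}}\\[1mm]
\large The Configuration LP Is Not Half-Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
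\maketitle

\begin{abstract}
How fractional must a fractional schedule be? In the restricted assignment problem, each job has a size and a set of eligible machines. The configuration LP lets each machine mix over the sets of jobs that fit within a deadline. Encz, Mastrolilli, and Vercesi (2026) conjectured that this LP has a half-integral solution whenever it is feasible. We disprove the conjecture with seven machines and eleven jobs. We then ask whether finer fractions can rescue it, and give an asymptotically exact answer. For every $q$, requiring multiples of $1/q$ can raise the deadline by a factor of $3/2$, even with two job sizes and at most two eligible machines per job. Conversely, every solution can be rounded in polynomial time to multiples of $1/q$ at a factor of $3/2+9/\sqrt q$. The worst-case loss therefore converges to $3/2$, although each instance has some $q$ at which nothing is lost. The same constant is a computational barrier: for every fixed $q$, it is NP-hard to approximate the best such deadline within a factor below $3/2$.
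\end{abstract}

\section{Introduction}

When can a convexified allocation be carried out with whole units? If one copy of the economy is not enough, how many copies does it take? We study these questions for the \emph{restricted assignment problem}. Each job must run on one of its eligible machines, and the goal is to minimize the largest load. The standard convexification is the \emph{configuration LP}, in which a machine may divide its weight among any sets of jobs that fit within the deadline. Its integrality gap is a central unknown in scheduling.

\citet{emv2026} propose a route to this gap. Supported by experiments on small instances, they conjecture that the LP always has a solution with weights in $\{0,\frac12,1\}$ at its optimal deadline. Each job would then use at most two machines. The general problem would reduce to the special case of \emph{graph balancing}, and the bound of $11/6$ on the gap \citep{jr2017} would improve to $1.749$ \citep{jr2019}.

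We show that the conjecture is false, and that it cannot be repaired in any of three natural ways. First, halves cannot be replaced by multiples of $1/q$ for any fixed $q$. Some instances need denominators exponential in the number of machines. Second, it does not help to ask only that each job use a bounded number of machines. Third, a small extension of the deadline does not help either. In our instances every deadline below $3/2$ times the optimum has the same solutions as the optimum itself.

Our positive result shows that $3/2$ is the right constant. A solution in multiples of $1/q$ is a schedule for a \emph{replica}: there are $q$ copies of each machine and each job, and copies of a job must run on different machine copies. We give a polynomial-time rounding that schedules the replica within $3/2+9/\sqrt q$ times the LP deadline, for arbitrary job sizes and eligibility sets. So the worst-case loss from using $q$ copies tends to exactly $3/2$. Unless $\mathrm P=\mathrm{NP}$, no efficient algorithm guarantees less than $3/2$, even when compared with the best schedule of the replica itself.

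\section{An illustrative example}
\label{sec:example}

One small instance refutes the conjecture and contains the idea behind all of our lower bounds.

\subsection{The instance}
There are seven machines: $A_1,A_2,A_3$, $B_1,B_2,B_3$, and a hub $H$. Table~\ref{tab:example} lists the eleven jobs, with indices read modulo three. We call jobs of size two \emph{long} and jobs of size one \emph{short}. Under a deadline $T\in[2,3)$, a machine can run one long job alone or at most two short jobs.

\begin{table}[htbp]
\centering
\begin{tabular}{@{}lcl@{}}
\toprule
Job & Size & Eligible machines\\
\midrule
$J_i$, $i=1,2,3$ & $2$ & $A_i,\ B_i$\\
$S_i$, $i=1,2,3$ & $1$ & $A_i,\ B_{i+1}$\\
$R_i$, $i=1,2,3$ & $1$ & $A_i,\ H$\\
$P$ & $1$ & $H$\\
$Z$ & $1$ & $B_1,\ B_2,\ B_3$\\
\bottomrule
\end{tabular}
\caption{An instance with no half-integral solution at its optimal deadline.}
\label{tab:example}
\end{table}

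\subsection{Why thirds are forced}
Let $u_i$ be the share of $J_i$ on $A_i$, so its share on $B_i$ is $1-u_i$. A short job cannot sit beside a long one. Its share is therefore at most $1-u_i$ on $A_i$ and at most $u_i$ on $B_i$.

\lead{The ring equalizes.} Job $S_i$ must be fully assigned, so $1\le(1-u_i)+u_{i+1}$. Hence $u_1\le u_2\le u_3\le u_1$, and the three shares have a common value $u$.

\lead{One job pushes up.} Job $Z$ can place at most $u$ on each of its three machines. Hence $3u\ge1$.

\lead{The hub pushes down.} Each $R_i$ must place at least $u$ on $H$, which also runs all of $P$. The hub holds at most two short jobs at a time, so $1+3u\le2$.

\medskip
Thus $u=1/3$. This value is attainable at $T=2$:
\[
 A_i:\ \tfrac13\{J_i\}+\tfrac23\{S_i,R_i\},\qquad
 B_i:\ \tfrac23\{J_i\}+\tfrac13\{S_{i-1},Z\},\qquad
 H:\ \sum_{i=1}^3\tfrac13\{P,R_i\}.
\]
The optimal LP deadline is two, and no solution below deadline three is half-integral.

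\subsection{What rounding must overcome}
\label{sec:obstacle}
One might expect that rounding shares to multiples of $1/q$ costs little once $q$ is large. To see the difficulty, take deadline one. Suppose a machine runs a job of size one with weight $1/(2q)$, and otherwise runs a set of tiny jobs with total size one. Rounding every share up gives the large job one copy of the machine, and puts every tiny job on all $q$ copies. One copy now has load two, however large $q$ is.

To do better, that copy must send tiny jobs to other machines. Many machines may send jobs to the same destination. Our rounding chooses where the large jobs go so that every destination receives roughly what the LP had planned for it.

\paragraph{Related literature.}
\citet{lst1990} give a $2$-approximation for scheduling on unrelated machines and prove that a factor below $3/2$ is NP-hard. Their reduction from three-dimensional matching is the base of ours. We add a device that rescales it by $1/q$. The configuration LP was brought to this family of problems by \citet{bs2006}. Its gap is $2$ for unrelated machines \citep{eks2014,vw2014}. For restricted assignment, \citet{svensson2012} first proved a bound below $2$, and \citet{jr2017} improved it to $11/6$. For graph balancing, \citet{eks2014} give a $7/4$-approximation and \citet{jr2019} bound the gap by $1.749$.

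The closest work is \citet{emv2026}. They report that vertices of the configuration polytope need not be half-integral, and conjecture that some feasible point always is. Our example has a single feasible point, so the two statements fail together.

Our rounding combines familiar tools. Sorting a machine's fractional load into unit intervals is due to \citet{st1993}. Dropping a constraint once few fractional variables affect it goes back to \citet{bf1981}. Doing so while preserving a combinatorial structure follows \citet{kls2012}. Small jobs that nearly belong to one machine, as in Section~\ref{sec:obstacle}, also drive the analysis of \citet{ckl2015}. The contribution here is to control these jobs when copies must be placed on different machine copies. Finally, replication as a way to approach a convex economy is classical \citep{ds1963,starr1969}. Those arguments let the market grow with the goods held fixed. We ask for a number of copies that works for all instances at once.

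\section{Model}
\label{sec:model}

\subsection{Jobs and configurations}
An \emph{instance} has finitely many machines and jobs. Job $j$ has a positive integer size $p_j$ and a nonempty set of eligible machines. For a set $C$ of jobs, write $p(C):=\sum_{j\in C}p_j$. A \emph{configuration} of machine $i$ at deadline $T$ is a possibly empty set $C$ of jobs eligible on $i$ with $p(C)\le T$.

A \emph{solution at deadline $T$} gives a weight $y_{iC}\ge0$ to each configuration of each machine, such that
\[
 \sum_C y_{iC}=1\quad\text{for every machine }i,
 \qquad
 \sum_i\sum_{C\ni j}y_{iC}=1\quad\text{for every job }j.
\]
The \emph{share} of $j$ on $i$ is $x_{ij}:=\sum_{C\ni j}y_{iC}$. Every solution satisfies $\sum_jp_jx_{ij}\le T$ on each machine. Let $T^*$ be the smallest deadline with a solution. It is an integer, because the configurations change only at integer deadlines.

\subsection{Replicas}

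\begin{definition}[The price of $q$ copies]
A solution is \emph{$q$-integral} if every weight is a multiple of $1/q$. Let $T_q$ be the smallest deadline with a $q$-integral solution, and let
\[
 \rho_q:=\sup\frac{T_q}{T^*},
\]
where the supremum is over all instances with at least one job.
\end{definition}

Give each machine $q$ \emph{slots}, one for each copy. A $q$-integral solution at deadline $T$ is the same as a placement of every job in exactly $q$ distinct slots of eligible machines, with load at most $T$ in each slot. Thus $T_1$ is the optimal makespan and $\rho_1$ is the integrality gap. Repeating an ordinary schedule $q$ times gives $T^*\le T_q\le T_1$. The LP has rational data, so each instance has $T_q=T^*$ for some $q$.

In this notation, the conjecture of \citet{emv2026} states that $T_2=T^*$ on every instance, that is, $\rho_2=1$.

\section{The limits of replication}
\label{sec:lower}

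\subsection{Rings}
We first isolate the device from the example. A \emph{ring} of length $N\ge2$ has machines $A_i,B_i$ for $i$ modulo $N$. It has long jobs $J_i$ eligible on $\{A_i,B_i\}$ and short jobs $S_i$ eligible on $\{A_i,B_{i+1}\}$. Each ring machine may be eligible for at most one further job, its \emph{outside job}, which must be short.

\begin{lemma}[A ring stores one number]
\label{lem:ring}
Consider a ring in an instance with sizes in $\{1,2\}$, and let $2\le T<3$.
\begin{enumerate}[(i)]
 \item In every solution, all jobs $J_i$ have the same share $u$ on their machines $A_i$. An outside job has share at most $1-u$ on a machine $A_i$ and at most $u$ on a machine $B_i$.
 \item For every $u\in[0,1]$, the ring machines can cover each ring job exactly once and attain all these bounds, using only the weights $u$ and $1-u$.
\end{enumerate}
\end{lemma}

We call $u$ the \emph{level} of the ring. Outside jobs impose linear inequalities on levels, and a longer ring lets the same level enter more inequalities. Proofs are collected in Appendix~\ref{app:proofs}.

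\subsection{No fixed number of copies suffices}

\begin{theorem}[Every denominator can be forced]
\label{thm:lower}
For every integer $K\ge2$ there is an instance with sizes in $\{1,2\}$ such that $T^*=2$ and
\[
 T_q=\begin{cases}2&\text{if $K$ divides $q$},\\ 3&\text{otherwise}.\end{cases}
\]
The instance can be chosen to have any one of the following properties.
\begin{enumerate}[(i)]
 \item \textbf{A unique, spread-out solution.} It has $2K+1$ machines and exactly one solution at each deadline in $[2,3)$. In that solution, one job has share $1/K$ on each of $K$ machines.
 \item \textbf{Graph balancing.} It has $3K+1$ machines, and each job is eligible on at most two.
 \item \textbf{Few machines.} If $K=2^k$, it has $7k+6$ machines.
\end{enumerate}
In particular, $\rho_q\ge3/2$ for every $q$, and the half-integrality conjecture is false.
\end{theorem}

Part (i) is the example with a longer ring. Part (ii) shows that the conjecture fails even within the class to which it was meant to reduce the problem. Part (iii) shows that the number of copies needed can be exponential in the size of the instance.

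\subsection{Recognizing the good instances}
Many instances do have half-integral solutions. Can we tell which ones? A ring with level $1/q$ lets us hide an ordinary scheduling problem inside a $1/q$ fraction of the weights, where a $q$-integral solution has no room to mix.

\begin{proposition}[Replicas are hard to schedule]
\label{prop:hard}
Fix $q\ge1$. Among instances with sizes in $\{1,2\}$ and $T^*=2$, it is NP-complete to decide whether $T_q=2$. Hence it is NP-hard to approximate $T_q$ within any factor below $3/2$.
\end{proposition}

\section{What replication achieves}
\label{sec:upper}

The lower bound is the same for every $q$. We now show that nothing worse survives as $q$ grows.

\begin{theorem}[Three halves suffice in large replicas]
\label{thm:upper}
Given a solution at deadline $T$ and an integer $q\ge1$, one can construct a $q$-integral solution at deadline
\[
 \Bigl(\frac32+\frac{9}{\sqrt q}\Bigr)T.
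\]
The running time is polynomial in $q$ and in the sizes of the instance and the given solution.
\end{theorem}

Call a job \emph{large} if its size exceeds $T/2$, and \emph{small} otherwise. We place the large jobs first and then fit the small jobs around them fractionally. Making the small jobs integral adds at most $T/2$ to a slot. The task is therefore to keep fractional loads close to $T$, or else to bound a slot's final load directly.

\textbf{Light machines.} If a machine rarely runs a large job, we can afford to set aside a few extra slots for large jobs. Most small jobs fit in the remaining slots. The exceptions are those that the machine runs almost all the time, which must send some copies elsewhere. The load they send is linear in the placement of the large jobs, and each placement sends a bounded total. We can thus round so that every destination's load rises by only a constant, to be shared among $q$ slots.

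\textbf{Heavy machines.} If a machine often runs a large job, there may be no spare slots. But now the small jobs that it runs almost all the time must often accompany a large job. Their total size is then little more than $T/2$, so they can stay. We reserve one slot for them and fill the others by shifting the LP's configurations along by one position.

\begin{corollary}[The limiting price is $3/2$]
\label{cor:limit}
For every $q\ge1$,
\[
 \frac32\le\rho_q\le\frac32+\frac9{\sqrt q},
 \qquad\text{so}\qquad
 \lim_{q\to\infty}\rho_q=\frac32 .
\]
For fixed $q$ and $\varepsilon>0$, there is a polynomial-time $(3/2+9/\sqrt q+\varepsilon)$-approximation algorithm for $T_q$. Unless $\mathrm P=\mathrm{NP}$, there is none with a factor below $3/2$.
\end{corollary}

The order of quantifiers matters. If we fix the instance and then choose $q$, the loss is zero. If we fix $q$ and then choose the instance, half of the deadline can be lost again, and asymptotically no more.

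\section{Connection to graph balancing}
\label{sec:graph}

The reduction proposed by \citet{emv2026} needs less than half-integrality. It is enough that each job have positive share on at most two machines, since one can then delete its other options without changing $T^*$. We therefore ask whether this weaker property holds, perhaps with a larger bound than two. Let $T^{[d]}$ be the smallest deadline with a solution in which each job has positive share on at most $d$ machines.

\begin{corollary}[Sparse solutions have the same limiting price]
\label{cor:sparse}
For every $d\ge1$,
\[
 \frac32\le\sup\frac{T^{[d]}}{T^*}\le\frac32+\frac9{\sqrt d},
\]
where the supremum is over all instances with at least one job.
\end{corollary}

So deleting options until each job has two can raise the LP value by half, before any rounding takes place. This rules out the proposed reduction. It does not show that restricted assignment and graph balancing have different integrality gaps.

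\section{Conclusion}

The configuration LP is not half-integral, and no fixed denominator or bound on the number of machines per job restores it. With many copies the worst-case loss is $3/2$, both for the existence of schedules and for finding them efficiently.

We have not determined $\rho_q$ exactly for any single $q$. For small $q$ our upper bound is weaker than the bound $\rho_q\le\rho_1\le11/6$ that follows from \citet{jr2017}. In particular, we know only that $3/2\le\rho_2\le11/6$. It would be interesting to learn whether $\rho_q$ equals $3/2$ from some point on, and whether two copies already suffice.

\begingroup
\small
\setlength{\bibsep}{2pt}
\endgroup

\clearpage
\appendix
\begin{center}\large\textbf{APPENDIX}\end{center}

\section{Omitted Proofs}
\label{app:proofs}

\subsection{Rings and lower bounds}
Throughout this subsection, sizes lie in $\{1,2\}$ and $2\le T<3$. A configuration is then one long job or at most two short jobs. In particular, the shares of short jobs on any machine sum to at most two.

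\begin{proof}[Proof of Lemma~\ref{lem:ring}]
Let $u_i$ be the share of $J_i$ on $A_i$. The configurations without a long job have total weight $1-u_i$ on $A_i$ and $u_i$ on $B_i$. These numbers bound the share of any short job. Covering $S_i$ requires $1\le(1-u_i)+u_{i+1}$. So $u_i\le u_{i+1}$ around the ring, and all $u_i$ are equal. This proves (i).

For (ii), let $A_i$ put weight $u$ on $\{J_i\}$ and weight $1-u$ on $S_i$ together with its outside job, if any. Let $B_i$ put weight $1-u$ on $\{J_i\}$ and weight $u$ on $S_{i-1}$ together with its outside job, if any.
\end{proof}

A \emph{hub} is a machine whose eligible jobs are all short, and one of which, its \emph{private job}, is eligible nowhere else. The shares of the other jobs on a hub sum to at most one. Conversely, any shares that sum to one can be realized by pairing each job with the private job.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
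In each construction we show three things. Every solution below deadline three has a ring of level $1/K$. There is a $K$-integral solution at deadline two. And there is an ordinary schedule of makespan three. Since long jobs force $T^*\ge2$, these facts give the stated values of $T^*$ and $T_q$. Taking $K=q+1$ then gives $\rho_q\ge3/2$.

\paragraph{Step 1: one ring.}
Take a ring of length $K$ and a hub $H$ with private job $P$. Add short jobs $R_i$ eligible on $\{A_i,H\}$ and a short job $Z$ eligible on $B_1,\ldots,B_K$. Let $u$ be the level. Covering $Z$ requires $Ku\ge1$. Each $R_i$ has share at least $u$ on $H$, so $Ku\le1$. Thus $u=1/K$.

Both inequalities are now tight, as are those for the jobs $S_i$. Hence $S_i$ and $R_i$ belong to every positively weighted configuration of $A_i$ other than $\{J_i\}$. The same holds for $S_{i-1}$ and $Z$ on $B_i$. On $H$, each pair $\{P,R_i\}$ must have weight $1/K$. This determines all weights, and Lemma~\ref{lem:ring}(ii) shows that they form a $K$-integral solution.

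For a schedule of makespan three, put $J_i$ on $B_i$, put $S_i$ and $R_i$ on $A_i$, put $P$ on $H$, and put $Z$ on $B_1$. This proves (i).

\paragraph{Step 2: two machines per job.}
In the instance of Step 1, delete $Z$ and add machines $G_1,\ldots,G_K$. Add short jobs $Z_i$ eligible on $\{B_i,G_i\}$ for $1\le i\le K$, and short jobs $L_i$ eligible on $\{G_i,G_{i+1}\}$ for $1\le i<K$. Also add a short job $L_0$ eligible only on $G_1$ and a short job $L_K$ eligible only on $G_K$.

The hub still forces $Ku\le1$. The new machines carry all $K+1$ jobs $L_i$ and a share of at least $1-u$ of each $Z_i$. So
\[
 K+1+K(1-u)\le2K,
\]
which gives $Ku\ge1$.

For feasibility, use level $1/K$ and the hub weights of Step 1. On $G_i$, give $L_{i-1}$, $Z_i$, and $L_i$ the shares $1-(i-1)/K$, $1-1/K$, and $i/K$. These cover the new jobs exactly. They lie in $[0,1]$ and sum to two, so we can realize them by giving the pair that omits a job a weight of one minus that job's share. All weights are multiples of $1/K$.

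For makespan three, schedule the old jobs as in Step 1, put $Z_i$ and $L_i$ on $G_i$ for $i\ge1$, and put $L_0$ on $G_1$. This proves (ii).

\paragraph{Step 3: repeated doubling.}
Take rings numbered $0,\ldots,k$, each of length three, with levels $u_0,\ldots,u_k$. For each $t<k$, add a hub $H_t$ and four further short jobs:
\begin{enumerate}[(a)]
 \item two jobs, each eligible on $H_t$ and on one $A$-machine of ring $t$;
 \item one job eligible on $H_t$ and on one $B$-machine of ring $t+1$;
 \item one job eligible on one $A$-machine of ring $t+1$ and two $B$-machines of ring $t$.
\end{enumerate}
Add a last short job eligible only on one $B$-machine of ring $k$. Each ring is asked for at most three machines of each kind, so no ring machine need have two outside jobs. There are $6(k+1)+k=7k+6$ machines.

Hub $H_t$ requires $2u_t+(1-u_{t+1})\le1$. The job in (c) requires $1\le(1-u_{t+1})+2u_t$. So $u_{t+1}=2u_t$. The last job requires $u_k=1$, and hence $u_0=2^{-k}$. At the levels $u_t=2^{t-k}$ all these inequalities are equalities. Lemma~\ref{lem:ring}(ii) and the pairing on each hub then give a $2^k$-integral solution.

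For makespan three, put each long job on its $B$-machine and each job eligible on an $A$-machine on that machine. Put the jobs in (b) and the private jobs on their hubs, and put the last job on its only machine. This proves (iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
A list of the contents of all slots certifies that $T_q=2$, so the problem is in NP. We reduce from three-dimensional matching, which is NP-complete \citep{karp1972}. The input consists of disjoint sets $V_1,V_2,V_3$ of size $n$ and a set of triples with one element from each. The question is whether $n$ of the triples cover all elements. We may assume that every element $v$ lies in $d_v\ge1$ triples.

\paragraph{Step 1: the instance.}
Take a ring of length $q+3n$. Attach a hub, jobs $R_1,\ldots,R_q$, and a job $Z$ to its first $q$ pairs of machines, as in Theorem~\ref{thm:lower}(i). The same argument forces level $1/q$. Give each element $v$ its own index $i(v)>q$ in the ring, and create a machine $M_e$ for each triple $e$.

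For $v\in V_2\cup V_3$, add a short job $Q_v$ eligible on $A_{i(v)}$ and on all $M_e$ with $v\in e$. For $v\in V_1$, add a machine $D_v$ and a short job $Q_v$ eligible on $\{D_v,B_{i(v)}\}$. Also add $d_v$ long jobs, each eligible on $D_v$ and on all $M_e$ with $v\in e$.

\paragraph{Step 2: a solution gives a matching.}
Take a $q$-integral solution at a deadline below three. Let $s_e$ be the total weight on $M_e$ of configurations without a long job.

For $v\in V_1$, job $Q_v$ has share at least $1-1/q$ on $D_v$. Long jobs therefore have total share at most $1/q$ on $D_v$. Covering the $d_v$ long jobs gives $\sum_{e\ni v}(1-s_e)\ge d_v-1/q$, that is, $\sum_{e\ni v}s_e\le1/q$. Each $s_e$ is a multiple of $1/q$, so at most one triple containing $v$ has $s_e>0$.

For $v\in V_2\cup V_3$, job $Q_v$ has share at most $1-1/q$ on $A_{i(v)}$. So some triple containing $v$ has $s_e>0$. The triples with $s_e>0$ thus cover $V_2\cup V_3$, and no two share an element of $V_1$. There are exactly $n$ of them, and they cover all elements.

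\paragraph{Step 3: a matching gives a solution.}
Run the ring at level $1/q$ as in Lemma~\ref{lem:ring}(ii), and pair each $R_i$ with the private job in one slot of the hub. This places $Q_v$ in $q-1$ slots if $v\in V_2\cup V_3$, and in one slot if $v\in V_1$. For each triple $e=(v_1,v_2,v_3)$ of the matching, put $\{Q_{v_2},Q_{v_3}\}$ in one slot of $M_e$, and put $Q_{v_1}$ in $q-1$ slots of $D_{v_1}$. For each $v\in V_1$, exactly $qd_v$ slots remain empty on $D_v$ and the machines $M_e$ with $v\in e$. Give $q$ of them to each of the long jobs of $v$. Every slot has load at most two.

\paragraph{Step 4: the LP value.}
There are polynomially many configurations at deadline two, so we can test in polynomial time whether $T^*=2$. If not, Step 3 shows that there is no matching. In that case we output the instance of Theorem~\ref{thm:lower}(i) with $K=q+1$ instead. Finally, $T_q$ is an integer, so $T_q\ne2$ implies $T_q\ge3$.
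\end{proof}

\subsection{Two rounding lemmas}
The first lemma uses the counting method of \citet{bf1981} and \citet{kls2012}. We use it to place large jobs.

\begin{lemma}[Matching with side constraints]
\label{lem:matching}
Consider a bipartite graph on job nodes and slot nodes, together with \emph{pendant} edges that meet a job node only. Let $z\ge0$ be edge values whose sum is an integer at each job node and at most one at each slot node. Let the \emph{rows} $a_1,a_2,\ldots$ be finitely many nonnegative vectors supported on the pendant edges, with $\sum_ra_{re}\le\Delta$ for every edge $e$, where $\Delta>0$. In polynomial time one can find integers $\widehat z_e\in\{\lfloor z_e\rfloor,\lceil z_e\rceil\}$ such that job sums are unchanged, slot sums are at most one, and
\[
 a_r\cdot\widehat z\le a_r\cdot z+2\Delta\qquad\text{for every }r.
\]
\end{lemma}

\begin{proof}
We move the values until all are integers. Let $F\ne\emptyset$ be the current set of edges with non-integer values, and let $F_0$ be its pendant edges. Call a row \emph{live} if $\sum_{e\in F}a_{re}>2\Delta$. Call a node \emph{live} if it meets $F$ and is either a job node or a slot node with sum one.

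A live node has an integer sum, so it meets at least two edges of $F$. Counting endpoints, there are at most $|F|-|F_0|/2$ live nodes. If $F_0\ne\emptyset$, there are fewer than $|F_0|/2$ live rows, and so fewer than $|F|$ live nodes and rows in all. If $F_0=\emptyset$, no row is live. Then either there are fewer than $|F|$ live nodes, or both ends of every edge in $F$ are live. In the latter case the node equations on $F$ are linearly dependent, since the job equations and the slot equations have the same sum.

In every case, some nonzero direction supported on $F$ preserves the sums at all live nodes and the values of all live rows. Move along it until another edge value becomes an integer or another slot sum reaches one. Neither event is ever undone, so the number of moves is at most the number of edges and slot nodes. No edge value crosses an integer.

A row keeps its initial value while it is live, and it never becomes live again. From the moment it is not live, each edge then in $F$ moves by less than one. The row therefore changes by at most $2\Delta$.
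\end{proof}

The second lemma is the rounding of \citet{st1993}, with copies of a job kept in distinct slots.

\begin{lemma}[Filling slots]
\label{lem:slots}
Let $f_{sj}\in[0,1]$ be amounts of jobs $j$ in slots $s$, and suppose each $\sum_sf_{sj}$ is an integer. In polynomial time one can find $\widehat f_{sj}\in\{0,1\}$ with the same sum for each job, such that $\widehat f_{sj}=0$ whenever $f_{sj}=0$, and
\[
 \sum_jp_j\widehat f_{sj}\le\sum_jp_jf_{sj}+\max_jp_j\qquad\text{for every slot }s.
\]
\end{lemma}

\begin{proof}
Number the jobs so that $p_1\ge\cdots\ge p_n$, and set $p_{n+1}:=0$. Build a network in which job $j$ supplies $\sum_sf_{sj}$ units and has an arc of capacity $\lceil f_{sj}\rceil$ to a node $(s,j)$ for each slot $s$. Node $(s,\ell)$ has an arc of capacity $\lceil\sum_{j\le\ell}f_{sj}\rceil$ to $(s,\ell+1)$, or to the sink if $\ell=n$. The amounts $f$ define a feasible flow, so an integral one exists. Let $\widehat f$ be its values on the arcs leaving the jobs. Summation by parts gives
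\[
 \sum_jp_j(\widehat f_{sj}-f_{sj})
 =\sum_{\ell=1}^n(p_\ell-p_{\ell+1})\sum_{j\le\ell}(\widehat f_{sj}-f_{sj})
 \le p_1.\qedhere
\]
\end{proof}

\subsection{Scheduling the replica}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Rescale sizes so that $T=1$, and put $\delta:=1/\sqrt q$. Every job belongs to a configuration, so every size is at most one. If $q\le324$, the claimed deadline is at least two. In that case apply Lemma~\ref{lem:slots} to the shares $x_{ij}$, with one slot per machine, and repeat the resulting schedule $q$ times. From now on assume $q>324$, so that
\[
 \delta<\tfrac1{18}\qquad\text{and}\qquad\delta q=1/\delta>18.
\]
We consider only configurations of positive weight.

A job is \emph{large} if $p_j>1/2$ and \emph{small} otherwise. A configuration contains at most one large job, and we call it \emph{large} if it contains one. Let $b_i$ be the total weight of large configurations on machine $i$. The machine is \emph{light} if $b_i<\delta$ and \emph{heavy} otherwise.

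A small job $j$ is \emph{anchored} at a light machine $i$ if $x_{ij}>1-2\delta$. It is anchored at no more than one machine. Small jobs that are not anchored anywhere are \emph{free}. The set $\mathcal A_i$ of jobs anchored at $i$ satisfies
\begin{equation}
 p(\mathcal A_i)\le\frac{1}{1-2\delta}\sum_{j\in\mathcal A_i}p_jx_{ij}\le2.
 \label{eq:anchored}
\end{equation}
For $j\in\mathcal A_i$ and each machine $o\ne i$, define $\pi_{jo}:=x_{oj}/(1-x_{ij})$, with $\pi_{jo}:=0$ if $x_{ij}=1$. When $x_{ij}<1$, these numbers sum to one over $o\ne i$. We call $j$ a \emph{visitor} on every machine other than its anchor.

We place the large jobs, assign the small jobs fractionally to slots, and then round them.

\paragraph{Step 1: placing the large jobs.}
On each heavy machine $i$, lay out the configurations as consecutive intervals of length $qy_{iC}$ in $[0,q]$. Order them by nonincreasing size of their large job, with those that have no large job last. For every job $j$ and $s=1,\ldots,q$, let $c^i_{sj}\in[0,1]$ be the length of the part of $[s-1,s]$ covered by configurations containing $j$. Then $\sum_sc^i_{sj}=qx_{ij}$.

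Form a graph with one job node for each large job. Join $j$ to slot $s$ of heavy machine $i$ by an edge of value $c^i_{sj}$ whenever this is positive. For each light machine $i$ and each of its large configurations $C$, attach a pendant edge $(i,C)$ of value $qy_{iC}$ to the large job in $C$. The values sum to $q$ at each job node and to at most one at each slot node.

We use two kinds of rows. For each light machine $i$, one row has coefficient one on every pendant edge $(i,C)$. For each machine $o$, one row has coefficient
\[
 \sum_{j\in\mathcal A_i\setminus C}p_j\pi_{jo}
\]
on every pendant edge $(i,C)$ with $i\ne o$. All other coefficients are zero. By \eqref{eq:anchored}, the coefficients of an edge sum to at most three. Apply Lemma~\ref{lem:matching} with $\Delta=3$.

On heavy machines, put each large job in the slots to which it is matched. On a light machine $i$, let $n_{iC}$ be the rounded value of edge $(i,C)$. We will \emph{label} $n_{iC}$ slots with $C$ and put the large job of $C$ in them. The first kind of row shows that the number of labelled slots is
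\begin{equation}
 N_i:=\sum_Cn_{iC}\le qb_i+6\le2\delta q,
 \label{eq:labelled}
\end{equation}
so enough slots exist. Every large job now occupies $q$ distinct slots, and no slot has two large jobs.

\paragraph{Step 2: quotas for the small jobs.}
For $j\in\mathcal A_i$, let $m_j:=\sum_{C\not\ni j}n_{iC}$ count the labelled slots of $i$ whose label omits $j$. Then $m_j\le2\delta q$, and $m_j=0$ if $x_{ij}=1$. Give $j$ a \emph{quota} of $q-m_j$ on $i$ and a quota of $m_j\pi_{jo}$ on each $o\ne i$. Give each free job $j$ a quota of $qx_{ij}$ on each machine $i$. Every small job has total quota $q$, all on eligible machines.

Let $W_o:=\sum_{j\text{ visitor on }o}p_jm_j\pi_{jo}$ be the load of the visitors' quotas on machine $o$. This is the rounded value of the second kind of row. The large configurations of $i$ that omit $j$ have total weight at most $1-x_{ij}$. Hence a visitor $j$ contributed at most $qp_j\pi_{jo}(1-x_{ij})\le qp_jx_{oj}$ to that row before rounding, and
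\begin{equation}
 W_o\le q\sum_{j\text{ visitor on }o}p_jx_{oj}+6.
 \label{eq:visitors}
\end{equation}
The next two steps divide each quota among the slots of its machine, with at most one unit of a job in any slot. The \emph{fractional load} of a slot is the size of its large job, if any, plus the size-weighted sum of these amounts.

\paragraph{Step 3: light machines.}
Fix a light machine $i$. A slot labelled $C$ receives one unit of each job in $\mathcal A_i\cap C$. Its contents lie within $C$, so its load is at most one. Each unlabelled slot receives one unit of every job in $\mathcal A_i$. Thus $j\in\mathcal A_i$ is placed exactly $q-m_j$ times.

Spread all other quotas evenly over the unlabelled slots. By \eqref{eq:labelled}, there are at least $(1-2\delta)q$ of them. A free job has quota at most $(1-2\delta)q$, because it is not anchored at $i$. A visitor has quota at most $2\delta q\le(1-2\delta)q$. So no amount exceeds one. By \eqref{eq:anchored} and \eqref{eq:visitors}, an unlabelled slot has fractional load at most
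\[
 p(\mathcal A_i)+\frac{q\sum_{j\text{ free}}p_jx_{ij}+W_i}{(1-2\delta)q}
 \le\frac{\sum_jp_jx_{ij}+6/q}{1-2\delta}
 \le\frac{1+6\delta^2}{1-2\delta}
 \le1+4\delta.
\]
The last inequality holds because $\delta\le1/7$.

\paragraph{Step 4: heavy machines.}
Fix a heavy machine $o$ and write $c_{sj}$ for $c^o_{sj}$. No job is anchored at $o$, so each small job is free or a visitor. Let
\[
 g_s:=\sum_{j\text{ visitor}}p_jc_{sj}\in[0,1]
\]
be the visitors' load in the $s$th unit interval. We fill the slots in three rounds.

\emph{The shift.} For $s=1,\ldots,q-1$, put $c_{sj}$ units of each free job $j$ in slot $s+1$. Suppose that slot holds a large job $h$. Then $h$ appears in $[s,s+1]$, so by our ordering every configuration covering a positive length of $[s-1,s]$ has a large job of size at least $p_h$. Averaging over that interval gives $p_h+\sum_{j\text{ small}}p_jc_{sj}\le1$. If the slot has no large job, the same bound holds without $p_h$. In both cases slot $s+1$ now has fractional load at most $1-g_s$.

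\emph{The visitors.} Put $G:=\sum_{s<q}(g_s+4\delta)$. By \eqref{eq:visitors},
\[
 W_o\le\sum_{s=1}^qg_s+6\le\sum_{s<q}g_s+7\le G,
\]
since $4\delta(q-1)\ge7$. Give slot $s+1$ the fraction $(g_s+4\delta)/G$ of every visitor's quota. The amount of any one visitor in that slot is at most
\[
 2\delta q\cdot\frac{1+4\delta}{4\delta(q-1)}\le1.
\]
The added load is at most $g_s+4\delta$. So slots $2,\ldots,q$ now have fractional load at most $1+4\delta$.

\emph{The remainder.} Each free job $j$ still has $\ell_j:=c_{qj}\le1$ units of its quota to place, and $\sum_jp_j\ell_j\le1$. Let $a_j:=q(1-x_{oj})$. Call a free job \emph{tight} if $a_j<2$ and \emph{loose} otherwise. Tight jobs have share above $1-2/q$ on $o$, so their total size is at most $1/(1-2/q)\le3/2$. For each large configuration $C$ of $o$, define
\[
 \Phi(C):=\sum_{\substack{j\text{ tight}\\ j\notin C}}p_j
 +\sum_{\substack{j\text{ loose}\\ j\notin C}}\frac{2p_j\ell_j}{a_j}.
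\]
Draw a large configuration $C$ with probability $y_{oC}/b_o$. Since $b_o\ge\delta$,
\[
 \Pr(j\notin C)\le\frac{1-x_{oj}}{\delta}=\frac{a_j}{q\delta}=\delta a_j.
\]
The expectation of $\Phi(C)$ is therefore at most $2\delta\cdot\frac32+2\delta=5\delta$. Fix a large configuration $C$ with $\Phi(C)\le5\delta$.

If a free job $j$ is tight or belongs to $C$, put its remaining $\ell_j$ units in slot $1$. The small jobs of $C$ have total size below $1/2$. So all the small jobs with a positive amount in slot $1$, counted at full size, total at most
\begin{equation}
 \tfrac12+\Phi(C)\le\tfrac12+5\delta.
 \label{eq:first}
\end{equation}

Every other free job $j$ is loose. Its unused room in slots $2,\ldots,q$ is
\[
 v_j:=\sum_{s<q}(1-c_{sj})=a_j-1+\ell_j\ge\max\{\ell_j,\ a_j/2\}.
\]
Add $\ell_j(1-c_{sj})/v_j$ units of $j$ to slot $s+1$ for each $s<q$. This places exactly $\ell_j$ units. Since $\ell_j\le v_j$, the amount of $j$ in each slot stays at most one. Since $v_j\ge a_j/2$, the total load added to any one slot is at most $\Phi(C)\le5\delta$. All quotas are now placed, and slots $2,\ldots,q$ have fractional load at most $1+9\delta$.

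\paragraph{Step 5: rounding the small jobs.}
Each small job has total amount $q$, with at most one unit per slot. Apply Lemma~\ref{lem:slots} to the small jobs. Each ends up in $q$ distinct slots of eligible machines, and each slot's load rises by at most $1/2$. Every slot other than the first slot of a heavy machine therefore has load at most $3/2+9\delta$.

The first slot of a heavy machine has at most one large job, of size at most one. It receives only small jobs that had a positive amount there. By \eqref{eq:first}, its load is at most $3/2+5\delta$.

We have constructed a $q$-integral solution at the stated deadline. The configuration in Step 4 can be found by trying all large configurations in the support, so every step takes polynomial time.
\end{proof}

\subsection{The corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
The bounds on $\rho_q$ follow from Theorems~\ref{thm:lower} and~\ref{thm:upper}. For each fixed $\eta>0$, a solution of the configuration LP at a deadline of at most $(1+\eta)T^*$ can be computed in polynomial time \citep{bs2006,svensson2012}. Round it by Theorem~\ref{thm:upper}, use $T^*\le T_q$, and take $\eta$ small enough. Hardness is Proposition~\ref{prop:hard}.
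\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sparse}]
In a $d$-integral solution each job uses at most $d$ machines. So $T^{[d]}\le T_d$, and Theorem~\ref{thm:upper} gives the upper bound. For the lower bound, take the instance of Theorem~\ref{thm:lower}(i) with $K=d+1$. It has $T^*=2$, and its only solution below deadline three spreads a job over $d+1$ machines. Hence $T^{[d]}\ge3$.
\end{proof}

\end{document}
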